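# Linear functionals and non-orderable sets

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that $ZF+DC+$"$\mathbb R$ is well-orderable"$+$"every nonzero vector space over a well-orderable field has a nonzero linear functional"$+$"some set has no linear order" is consistent relative to $ZFC$. Thus the existence of linear functionals over $\mathbb Q$, $\mathbb R$ or $\mathbb C$ does not imply the axiom of choice, which answers a question of Morillon. We also show that the same statement for all fields at once is equivalent to the axiom of choice, and hence so is Ingleton's theorem.

## Introduction

For a field $\mathbb F$, let $D_{\mathbb F}$ be the statement that every nonzero vector space over $\mathbb F$ has a nonzero linear functional. It is equivalent to the assertion that functionals extend from subspaces ([Mo1]). The neighbouring theorems of linear algebra are known to need full choice in $ZF$. This was shown for complements of subspaces by Bleicher ([Ble]), for bases over arbitrary fields by Blass ([Bl2]), and for the injectivity of all divisible groups again by Blass ([Bl1]). For finite $\mathbb F$, however, $D_{\mathbb F}$ follows from the Boolean prime ideal theorem $BPI$ ([HoTa]), and it is strictly weaker than $BPI$ by the work of Kátay, Tóth and Vidnyánszky ([KTV]). This paper concerns the infinite case.

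**Question ([Mo2]):** Is there a field $\mathbb F$, necessarily infinite, for which $D_{\mathbb F}$ implies $AC$ in $ZF$?

The compactness arguments used for finite fields do not apply here. Indeed, the kernel of a $\mathbb Q$-linear map of $\mathbb R$ onto $\mathbb Q$ that fixes $1$ is a Vitali set, so by a recent theorem of Zapletal ([Za]), $D_{\mathbb Q}$ does not follow from $BPI+DC$. In set theory with atoms, Morillon obtained independence results from the axiom of multiple choice ([Mo3]). These do not transfer, as multiple choice implies $AC$ in $ZF$.

We shall build a model in which $D_{\mathbb F}$ holds for every well-orderable field, while the ordering principle, and therefore $BPI$, fails. The model can be made to agree with the ground model up to any given rank and to satisfy any given amount of dependent choice. So the answer is negative for $\mathbb Q$, $\mathbb R$, $\mathbb C$, $\mathbb Q_p$, and indeed for all fields below any fixed rank simultaneously.

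The construction resembles that of Horowitz and Shelah ([HwSh:1103]), which suggested our way of obtaining dependent choice. They approximate a generic family $\mathcal A$ of sets by small objects that can be amalgamated, isolate a dense class of maximal approximations, and pass to the sets definable from $\mathcal A$ and short sequences of parameters. Amalgamating isomorphic copies then shows that a mad family cannot be defined. We use a class $K$ and a class $K^+$ of maximal objects in similar roles, although we have no need for Martin's axiom. The new point is that amalgamation is also used to produce definable objects. We amalgamate finitely many copies at once and take linear combinations over them (Claim 14). The passage from there to a functional adapts the argument with maximal definable ideals of Halpern and Lévy ([HaLe]), with Claim 14 in place of the Halpern–Läuchli theorem.

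In the last section we show that some restriction on the field is necessary. As a consequence, Ingleton's ultrametric Hahn–Banach theorem implies $AC$ in $ZF$. This was asked by van Rooij ([vR]), and it fails in the presence of atoms by [Mo3].

## Functionals without linear orders

**Hypothesis 1:** $V=L$, and either $\theta=\kappa=\aleph_0$, or $\theta$ is an uncountable regular cardinal and $\kappa=\theta^+$. In both cases, a set of size $<\theta$ has fewer than $\kappa$ finite partitions.

**Definition 2:** A. A *vertex* is a pair $(\alpha,\xi)\in\kappa\times\kappa$, and it belongs to *component* $\alpha$. An *edge* is an ordered pair of distinct vertices from the same component. A *map* is an injection between sets of vertices that preserves components.

B. Let $K$ be the set of $p=(F_p,n_p,t_p)$ such that:

a. $F_p$ is a set of fewer than $\kappa$ vertices and $n_p<\kappa$.

b. $t_p$ assigns to each edge $(x,y)$ in $F_p$ a function $t_p(x,y):n_p\to 2$, and $t_p(y,x)=1-t_p(x,y)$.

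For $l<n_p$ write $x<_{p,l}y$ when $t_p(x,y)(l)=1$. This is a tournament on each component of $F_p$.

C. $p\le q$ ($q$ is stronger) if and only if:

a. $F_p\subseteq F_q$, $n_p\le n_q$, and $t_p(x,y)\subseteq t_q(x,y)$ for every edge in $F_p$.

b. If $n_p\le l<n_q$, then $<_{q,l}$ linearly orders each component of $F_p$.

D. For $u\subseteq F_p$, let $p\restriction u$ be the restriction of $p$ to $u$, with the same $n_p$. For a map $h$ defined on $F_p$, let $h(p)$ be the image of $p$ under $h$.

E. $q$ is a *refinement* of $p$ if $p\le q$ and $F_q=F_p$. We call $p$ *separated* if $t_p$ is one-to-one on the edges of each component.

**Observation 3:** a. $\le$ is a partial order and $p\restriction u\le p$. The union of an increasing sequence of length $<\kappa$ is an upper bound of it. So forcing with $K$ adds no sequences of ordinals of length $<\kappa$.

b. Every condition can be extended so as to contain a given vertex, to have height $n_p$ above a given ordinal $<\kappa$, and to give different values to two given edges.

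**Proof:** Clause (a) is direct. In (b), new vertices can be added with arbitrary edges, and new levels $l$ can be filled with arbitrary linear orders. For distinct edges $(x,y)$ and $(x',y')$, there is a linear order in which $x<y$ and $y'<x'$. $\square$

**Claim 4 (amalgamation):** A implies B, where:

A. a. $q,r\in K$ and $u\subseteq F_q$.

b. $\mathcal Y$ is a nonempty set of maps with domain $u$, and $y(q\restriction u)\le r$ for every $y\in\mathcal Y$.

c. If $y,y'\in\mathcal Y$, $y(x)=y'(x')$ and the component of $x$ meets $F_q\setminus u$, then $x=x'$.

d. $g$ is a map with domain $F_q\setminus u$ whose range is disjoint from $F_r$.

B. There is $r'\ge r$ with $F_{r'}=F_r\cup\operatorname{ran}(g)$ such that $(y\cup g)(q)\le r'$ for every $y\in\mathcal Y$.

**Proof:** Let $n_{r'}=n_r$, which is at least $n_q$, and keep the edges of $r$.

At a level $l<n_q$, orient the edges $(g(b),g(b'))$ and $(g(b),y(x))$ as $(b,b')$ and $(b,x)$ are oriented in $q$. This is unambiguous by A(c). Orient the remaining new edges arbitrarily.

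At a level $l\in[n_q,n_r)$, put the new vertices above the old ones, and order them among themselves lexicographically. By A(b), $<_{r,l}$ is linear on each component of $\operatorname{ran}(y)$. Hence $<_{r',l}$ is linear on each component of $\operatorname{ran}(y\cup g)$. $\square$

**Definition 5:** Let $G\subseteq K$ be generic over $V$.

a. For an edge $(x,y)$ let $a_{xy}=\{l<\kappa: x<_{p,l}y\text{ for some }p\in G\}$. Let $A_x=\{a_{xy}:(x,y)\text{ is an edge}\}$, let $\mathcal A_\alpha=\{A_x: x\text{ is in component }\alpha\}$, and let $\mathcal A=(\mathcal A_\alpha:\alpha<\kappa)$.

b. $V_1$ is the class of sets that are hereditarily definable in $V[G]$ from ordinals, $\mathcal A$, and sequences of fewer than $\theta$ members of $\bigcup_\alpha\mathcal A_\alpha$.

c. A *copy* of $p\in K$ is a map $h$ with domain $F_p$ such that $h(p)\in G$.

Every member of $V$ is ordinal definable in $V[G]$. By Observation 3(a), we may always take the parameter in (b) to be $(A_x:x\in F)$, where $F\in V$ and $|F|<\theta$.

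**Observation 6:** a. The sets $a_{xy}$ are pairwise distinct, and $a_{xy}$ is the unique member of $A_x$ whose complement belongs to $A_y$.

b. $p\in G$ if and only if each $t_p(x,y)$ is an initial segment of the characteristic function of $a_{xy}$, and for every $l\ge n_p$ the relation "$l\in a_{xy}$" linearly orders each component of $F_p$. Hence the set of tuples $(A_{h(x)}:x\in F_p)$, where $h$ is a copy of $p$, is definable from $\mathcal A$ and $p$.

c. $\mathcal A\in V_1$ and $V_1\models ZF+DC_{<\theta}$.

**Proof:** Clause (a) follows from Observation 3(b). In (b), the stated conditions say exactly that every $r\in G$ with $F_r\supseteq F_p$ and $n_r\ge n_p$ extends $p$.

By (a), $\mathcal A\in V_1$, and $V_1\models ZF$ as usual for such classes. Given fewer than $\theta$ members of $V_1$, choose in $V[G]$ a definition of each. The resulting sequence of formulas, ordinals and sets $F$ belongs to $V$, and the union of these sets $F$ has size $<\theta$. So $V_1$ is closed under sequences of length $<\theta$, which gives $DC_{<\theta}$. $\square$

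**Claim 7:** Suppose that $|F|<\theta$ and $V[G]\models\varphi(\mathcal A,(A_x:x\in F))$, where $\varphi$ may have ordinal parameters. Then some $p\in G$ with $F_p=F$ forces this. For every copy $h$ of such a $p$, $V[G]\models\varphi(\mathcal A,(A_{h(x)}:x\in F))$.

**Proof:** A permutation $\rho$ of the vertices that preserves components acts on $K$. It fixes the name of $\mathcal A$ and sends the name of $A_x$ to that of $A_{\rho(x)}$.

Let $q\in G$ force the statement, with $F\subseteq F_q$, and let $p=q\restriction F$. Suppose that $r\ge p$ forces its negation. Choose $\rho$ fixing $F$ pointwise and moving $F_q\setminus F$ outside $F_r$. Then $\rho(q)$ still forces the statement, and it is compatible with $r$ by Claim 4 with $\mathcal Y=\{\mathrm{id}_F\}$. This is a contradiction.

For the last assertion, extend $h$ to such a permutation. $\square$

**Claim 8:** In $V_1$ the set $\bigcup_\alpha\mathcal A_\alpha$ has no linear order, and no ultrafilter on $\kappa$ contains all co-bounded sets.

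**Proof:** Suppose that a linear order $\prec$ is definable from $\mathcal A$, ordinals and $(A_x:x\in E)$, where $|E|<\theta$. Choose a component that misses $E$, and vertices $x,y$ in it with $A_x\prec A_y$. Let $p\in G$ be given by Claim 7 for this statement, with $F_p=E\cup\{x,y\}$.

Any $r\ge p$ can be extended, without changing its height, by three new vertices $z_0,z_1,z_2$ of that component such that $t(z_i,z_{i+1})\supseteq t_p(x,y)$ for all $i$ modulo $3$. A tournament on two points is a linear order. So by density there are $z_0,z_1,z_2$ for which each map $\mathrm{id}_E\cup\{(x,z_i),(y,z_{i+1})\}$ is a copy of $p$. Then $A_{z_0}\prec A_{z_1}\prec A_{z_2}\prec A_{z_0}$, a contradiction.

Given an ultrafilter $\mathcal U$ as in the claim, put $A_x\prec A_y$ if $x$ is in an earlier component than $y$, or if $(x,y)$ is an edge and $a_{xy}\in\mathcal U$. Any three vertices lie in a member of $G$, so this is a linear order by Observation 6(b). $\square$

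Until Theorem 15 we work in $V[G]$, which satisfies $ZFC$. Fix a field $\mathbb F$ and a set $E$ of fewer than $\theta$ vertices.

**Definition 9:** A. $K_E$ is the set of $p\in K$ such that $E\subseteq F_p$, $|F_p|<\theta$ and $p\restriction E\in G$. For such $p$ let $D_p=F_p\setminus E$, and for $u\subseteq D_p$ let $p_u=p\restriction(E\cup u)$. From now on, refinements are taken inside $K_E$.

B. From now on, the domain and range of a map are disjoint from $E$. When a map is applied to a condition, it is extended by the identity on $E$. Let $C(p)$ be the set of maps $h$ with domain $D_p$ such that $h(p)\in G$.

C. A set $\mathcal Y$ of maps with domain $u$ is *pure on* $u'\subseteq u$ if $y,y'\in\mathcal Y$, $x\in u'$ and $y(x)=y'(x')$ imply $x=x'$. It is *pure* if it is pure on $u$.

D. A *chain* is a finite formal $\mathbb F$-linear combination of maps with a common domain. Composition, restriction and evaluation of $\mathbb F$-valued functions are extended linearly to chains. A chain is pure (on $u'$) if its support is.

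E. Let $\pi$ be a finite partition of $u\subseteq D_p$. A *cycle* for $p_u$ and $\pi$ is a chain $Y$ of members of $C(p_u)$ such that $Y\restriction(u\setminus B)=0$ for every block $B\in\pi$.

**Observation 10:** a. Let $q\in K_E$ and $u\subseteq D_q$. Let $\mathcal Y\subseteq C(q_u)$ be finite, nonempty, and pure on the part of $u$ lying in components that meet $D_q\setminus u$. Then there is a map $g$ on $D_q\setminus u$ such that $y\cup g\in C(q)$ for all $y\in\mathcal Y$. Its range can be chosen to avoid any given set of fewer than $\kappa$ vertices. In particular $C(q)\neq\emptyset$.

b. Let $p\in K_E$ be separated, and let $f,f'$ be maps on $u,u'\subseteq D_p$ such that $f(p_u)$ and $f'(p_{u'})$ have a common extension. Suppose that $f(x)=f'(x')$, and that $E\cup\operatorname{ran}(f)$ and $E\cup\operatorname{ran}(f')$ have another common vertex in the same component. Then $x=x'$.

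**Proof:** a. Apply Claim 4 densely above a member of $G$ that extends all the conditions $y(q_u)$. For the last sentence take $u=\emptyset$.

b. Let the other common vertex be $f(z)=f'(z')$, with both maps extended by the identity on $E$. In a common extension, the value of the edge $(f(x),f(z))$ extends both $t_p(x,z)$ and $t_p(x',z')$. As $p$ is separated, $(x,z)=(x',z')$. $\square$

**Claim 11:** Let $p\in K_E$ be separated, let $\pi$ be a finite partition of a nonempty $u\subseteq D_p$, and let $\Psi:C(p_u)\to\mathbb F$ vanish on every pure cycle. Then there are functions $\Psi_B:C(p_{u\setminus B})\to\mathbb F$ such that
$$\Psi(y)=\sum_{B\in\pi}\Psi_B(y\restriction(u\setminus B))\qquad\text{for all }y\in C(p_u).$$

**Proof:** The cycles form the kernel of the linear map $Y\mapsto(Y\restriction(u\setminus B):B\in\pi)$. If $\Psi$ vanishes on this kernel, it factors through the image. Extending the resulting functional to the whole target gives the $\Psi_B$.

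So it suffices to show that every cycle is a sum of pure cycles. By induction on the number of blocks, it is enough to prove the following. If a cycle $Y$ is pure on a union $u'$ of blocks, and $B$ is another block, then $Y$ is a sum of cycles that are pure on $u'\cup B$.

Write $Y=\sum_zY_z$, where $Y_z\ne0$ collects the terms $y$ with $y\restriction B=z$. The maps in the support of $Y_z$ share the range of $z$. By Observation 10(b), their restrictions to $u\setminus B$ are therefore pure on the components that meet $B$. By Observation 10(a), there is a map $z^*$ on $B$ such that replacing $z$ by $z^*$ in any of these maps gives a member of $C(p_u)$. Choose the ranges of the maps $z^*$ disjoint from each other and from all vertices used in $Y$. Let $Y_z^*$ be the chain obtained from $Y_z$ by this replacement. Then
$$Y=\sum_zY^*_z+\sum_z(Y_z-Y_z^*).$$

For a block $B'\neq B$, restriction to $u\setminus B'$ retains $z$. Hence it annihilates each $Y_z$, and so each $Y_z^*$. Restriction to $u\setminus B$ annihilates $Y_z-Y_z^*$. Thus each $Y_z-Y_z^*$ is a cycle, and so is $\sum_zY_z^*$.

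All these cycles are pure on $u'$, since the new vertices did not occur in $Y$. The cycle $\sum_zY_z^*$ is pure on $B$ by the choice of the ranges. Finally, $Y_z-Y_z^*$ is pure on $B$, because a map in the support of $Y_z$ is injective and so takes no value in $\operatorname{ran}(z)$ outside $B$. $\square$

**Definition 12:** Fix $p_0\in K_E$ and a function $\chi:C(p_0)\to\mathbb F$. Let $D=D_{p_0}$ and let $\pi$ be a finite partition of $D$.

A. A *face* is a union of blocks of $\pi$, and its *rank* is the number of these blocks.

B. A map $e$ from a face $u$ into $D$ is *admissible* if it sends blocks onto blocks, and every vertex that it moves is the only vertex of $E\cup u$ in its component.

Admissible maps are closed under composition, inversion and restriction to faces. They move no edge. So $e(p_u)=p_{e(u)}$ for every refinement $p$ of $p_0$, and $h\circ e\in C(p_u)$ for all $h\in C(p)$.

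C. A *$\pi$-representation* on a refinement $p$ of $p_0$ is an identity
$$\chi(h)=\sum_{j<k}\psi_j(h\Theta_j)\qquad(h\in C(p)),$$
where $k<\omega$, each $\Theta_j$ is a chain of admissible maps on a face $u_j$, and $\psi_j:C(p_{u_j})\to\mathbb F$. Its *weight* is the natural sum of the ordinals $\omega^{\operatorname{rank}(u_j)}$.

D. $w_\pi(p)$ is the least weight of a $\pi$-representation on $p$. A representation always exists, with the single face $D$. A representation on $p$ restricts to every refinement of $p$, so $w_\pi$ does not increase under refinement.

E. $K^+$ is the set of separated refinements $p$ of $p_0$ such that $w_\pi(p')=w_\pi(p)$ for every finite partition $\pi$ of $D$ and every refinement $p'$ of $p$.

**Claim 13:** Every refinement $p$ of $p_0$ has a refinement in $K^+$.

**Proof:** Take $h\in C(p)$. By Observation 6(a), some $r\in G$ above $h(p)$ separates the edges in $E\cup\operatorname{ran}(h)$. Restricting $r$ to this set and pulling back by $h$ gives a separated refinement of $p$.

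Now run through the finite partitions $\pi$ of $D$, of which there are fewer than $\kappa$. At the step for $\pi$, pass to a refinement on which $w_\pi$ is as small as possible. At limit steps take unions. These are conditions by Observation 3(a), and they belong to $K_E$ by Observation 6(b). The final condition is in $K^+$. $\square$

**Claim 14:** If $p\in K^+$, then there are no $q\in K_E$, maps $f_1,\dots,f_m:D\to D_q$ and scalars $\lambda_1,\dots,\lambda_m\in\mathbb F$ such that:

a. $f_i(p)\le q$ for every $i$.

b. $\sum_i\lambda_i=0$.

c. $\sum_i\lambda_i\chi(g\circ f_i)=1$ for every $g\in C(q)$.

**Proof:** Suppose that there are. We shall find $\pi$ and a refinement $p'$ of $p$ with $w_\pi(p')<w_\pi(p)$.

*Step 1: the partition.* Consider the partial injections $\sigma_{ii'}=f_{i'}^{-1}\circ f_i$ of $D$. By Observation 10(b), each of them moves at most one vertex in each component. So the orbits that they generate have at most $m^2+1$ elements.

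Put $x$ and $x'$ in the same block if some bijection between their orbits sends $x$ to $x'$ and respects every $\sigma_{ii'}$, including its domain. This defines a finite partition $\pi$ of $D$. If $\sigma_{ii'}$ is defined at one point of a block, then it maps that block onto a block. Hence any two of the sets $f_i(B)$, for $B\in\pi$, are equal or disjoint. Call these sets *cells*.

*Step 2: a leading term.* Fix a $\pi$-representation on $p$ of weight $w_\pi(p)$, in the notation of Definition 12. Let $Z=\sum_i\lambda_if_i$ and $Z_j=Z\Theta_j$. By (c),
$$\sum_{j<k}\psi_j(gZ_j)=1\qquad\text{for every }g\in C(q).\tag{$*$}$$
Every map $f'$ in the support of $Z_j$ has the form $f_i\circ e$ with $e$ admissible. So it sends blocks onto cells, and $f'(p_{u_j})\le q$.

As $C(q)\neq\emptyset$, some $Z_j$ is nonzero. Renumber so that $Z_0\ne0$ and $u=u_0$ has the largest rank among the faces $u_j$ with $Z_j\neq0$. By (b), $Z_j=0$ whenever $u_j=\emptyset$, so $u\neq\emptyset$.

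Fix $f=f_i\circ e$ in the support of $Z_0$, and let $p'=f_i^{-1}(q_{f_i(D)})$. Then $p'$ is a refinement of $p$, and $f(p'_u)=q_{f(u)}$.

Let $J$ be the set of $j$ such that the support of $Z_j$ contains a map $f^j$ with range $f(u)$. For $j\in J$, the bijection $d_j=f^{-1}\circ f^j:u_j\to u$ sends blocks onto blocks, so it is admissible by Observation 10(b). An admissible map is determined by its domain and range, so $f^j$ is unique. Let $c_j\ne0$ be its coefficient in $Z_j$. Note that $0\in J$ and $d_0=\mathrm{id}_u$. Define
$$\Psi(y)=\sum_{j\in J}c_j\,\psi_j(y\circ d_j)\qquad(y\in C(p'_u)).$$

*Step 3: $\Psi$ vanishes on pure cycles.* Let $Y=\sum_y\mu_yy$ be a nonzero pure cycle for $p'_u$ and the blocks of $\pi$ contained in $u$. Apply Observation 10(a) to the maps $y\circ f^{-1}\in C(q_{f(u)})$. We obtain $g_y\in C(q)$ such that $g_y\circ f=y$ and all the $g_y$ agree outside $f(u)$.

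Multiply $(*)$ for $g_y$ by $\mu_y$ and add. The right side becomes $\sum_y\mu_y$, which is $0$ because $Y$ is a cycle and $u\neq\emptyset$. On the left side, consider a map $f'$ in the support of some $Z_j$. Its range is a union of cells, and there are two cases.

- The range misses a cell $f(B)$ with $B\subseteq u$. Then $g_y\circ f'$ depends only on $y\restriction(u\setminus B)$. As $Y\restriction(u\setminus B)=0$, we get $\sum_y\mu_y\psi_j(g_y\circ f')=0$.
- The range contains $f(u)$. As $\operatorname{rank}(u_j)\le\operatorname{rank}(u)$, it equals $f(u)$. So $j\in J$, $f'=f^j$ and $g_y\circ f'=y\circ d_j$.

Therefore the left side is $\Psi(Y)$, and $\Psi(Y)=0$.

*Step 4: elimination.* By Claim 11 for $p'$, we can write $\Psi(y)=\sum_{B\subseteq u}\Psi_B(y\restriction(u\setminus B))$. Apply this to the maps $y=h\circ e'$, where $h\in C(p')$ and $e'$ is in the support of $\Theta_0$. We get
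$$\psi_0(h\Theta_0)=c_0^{-1}\sum_{B\subseteq u}\Psi_B\big(h(\Theta_0\restriction(u\setminus B))\big)-c_0^{-1}\sum_{j\in J\setminus\{0\}}c_j\,\psi_j(h\Theta_0d_j).$$

Substitute this in the representation. The term with index $0$ disappears. For $j\in J\setminus\{0\}$, the chain $\Theta_j$ is replaced by $\Theta_j-c_0^{-1}c_j\Theta_0d_j$, which consists of admissible maps on the same face $u_j$. Finitely many terms are added, all of rank smaller than that of $u$. The result is a $\pi$-representation on $p'$ of weight less than $w_\pi(p)$, contradicting $p\in K^+$. $\square$

**Theorem 15:** $V_1$ satisfies $ZF+DC_{<\theta}$ and the following statements.

a. If $\mathbb F$ is a well-orderable field, $M$ is a vector space over $\mathbb F$ and $0\neq w\in M$, then some linear functional on $M$ takes the value $1$ at $w$.

b. There is a set with no linear order. In particular, $BPI$ and $AC$ fail.

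**Proof:** By Observation 6 and Claim 8, only (a) remains. Choose $E$ with $|E|<\theta$ such that $\mathbb F$, a well-ordering of $\mathbb F$, $M$ and $w$ are definable from ordinals, $\mathcal A$ and $(A_x:x\in E)$. In this proof, "definable" means definable in $V[G]$ from such parameters. Every scalar is definable.

The definable subspaces of $M$ have a definable well-ordering. Run through them, adding each to the sum of those already taken whenever the new sum still omits $w$. The result is a definable subspace $U$ that is maximal among the definable subspaces omitting $w$. We shall prove that $M=U+\mathbb Fw$. The functional with kernel $U$ and value $1$ at $w$ is then definable, so it belongs to $V_1$.

Let $v\in M$. Some formula defines $v$ from the parameters above and $(A_x:x\in D)$, where $D$ is disjoint from $E$ and $|D|<\theta$. By Claim 7, there is $p_0\in G$ with $F_{p_0}=E\cup D$ such that, for every $h\in C(p_0)$, the same formula with $(A_{h(x)}:x\in D)$ defines a unique vector $v(h)\in M$. Thus $v=v(\mathrm{id}_D)$. For a refinement $p$ of $p_0$, let
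$$U_p=U+\operatorname{span}\{v(h)-v(h'):h,h'\in C(p)\}.$$
By Observation 6(b), $U_p$ is definable, uniformly in $p$. Call $p$ *good* if $w\notin U_p$.

1. *Every refinement of $p_0$ has a good refinement.* In $V[G]$, choose a functional $\Phi$ on $M$ that vanishes on $U$ and has $\Phi(w)=1$. Apply Definition 12 to $\chi(h)=\Phi(v(h))$. By Claim 13, it suffices to show that every $p\in K^+$ is good.

Otherwise there are $f_1,\dots,f_m\in C(p)$ and scalars $\lambda_i$ such that $\sum_i\lambda_i=0$ and $w-\sum_i\lambda_iv(f_i)\in U$. The scalars are definable, so Claim 7 applies to the last statement. It gives $q\in G$ with $D_q=\bigcup_i\operatorname{ran}(f_i)$ such that
$$w-\sum_i\lambda_iv(g\circ f_i)\in U\qquad\text{for every }g\in C(q).$$
As each $f_i(p)$ is in $G$, we may increase $q$ so that it extends all of them. Applying $\Phi$ now contradicts Claim 14.

2. *Some good refinement of $p_0$ belongs to $G$.* Suppose that $r\in G$ extends $p_0$ and forces the contrary. By (1), $r\restriction(E\cup D)$ has a good refinement $p$. By Claim 7, some $s\in G$ with $F_s=E$ forces that $p$ is good. As $p\restriction E\in G$, we may assume that $s\ge p\restriction E$.

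By Claim 4, $p$ and $s$ have a common extension $p'$ with vertex set $E\cup D$. By Claim 4 again, $p'$ and $r$ have a common extension. That condition forces that $p$ is good and belongs to the generic filter, a contradiction.

3. Let $p\in G$ be good. By the maximality of $U$, we have $U_p=U$. As $\mathrm{id}_D\in C(p)$, the coset $v+U$ equals $v(h)+U$ for every $h\in C(p)$, so it is definable. Hence $U+\mathbb Fv$ is definable. By maximality, it either equals $U$ or contains $w$. In both cases $v\in U+\mathbb Fw$. $\square$

**Corollary 16:** If $ZFC$ is consistent, then so is each of the following theories.

a. $ZF+DC+$"$\mathbb R$ is well-orderable"$+$"$D_{\mathbb F}$ holds for every well-orderable $\mathbb F$"$+$"some set has no linear order".

b. $ZF+$"$D_{\mathbb F}$ holds for every well-orderable $\mathbb F$"$+$"there is no nonprincipal ultrafilter on $\omega$".

Moreover, given an ordinal $\xi$, the model for (a) can be chosen to satisfy $D_{\mathbb F}$ for all fields of rank less than $\xi$.

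**Proof:** For (a) and the last assertion, take $\theta>|V_{\omega+\xi+1}|$. Then $V_1$ and $L$ have the same sets of rank at most $\omega+\xi$, and these sets are well-orderable in $V_1$. For (b), take $\theta=\kappa=\aleph_0$ and use Claim 8. $\square$

In the model for (a), functionals over a well-orderable field extend from subspaces. To extend $\varphi\ne0$, apply Theorem 15 to the quotient by $\ker\varphi$. So a system of linear equations over $\mathbb R$ or $\mathbb C$ is solvable there whenever its finite subsystems are. By tensoring with $\mathbb Q$, the group $\mathbb Q$ is injective there as well, in contrast with the result of [Bl1] for all divisible groups.

## Arbitrary fields

In this section we work in $ZF$. The next observation is due to Morillon ([Mo1]), and we include the short proof.

**Observation 17:** Assume $D_{\mathbb F}$. If $M$ is a vector space over $\mathbb F$ and $0\neq w\in M$, then some functional on $M$ takes the value $1$ at $w$.

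**Proof:** Let $I$ be the set of pairs $(S,\psi)$, where $S\ni w$ is a finite-dimensional subspace and $\psi$ is a functional on $S$ with $\psi(w)=1$. Let $R$ be the quotient of the algebra $\mathbb F^I$ by the ideal of functions that, for some finite-dimensional $S_0$, vanish whenever $S\supseteq S_0$. This ideal is proper.

For $v\in M$, let $\hat v\in R$ be the class of the function whose value at $(S,\psi)$ is $\psi(v)$ if $v\in S$, and $0$ otherwise. Then $v\mapsto\hat v$ is linear and $\hat w=1$. By $D_{\mathbb F}$, there are a functional $\varphi$ on $R$ and $b\in R$ with $\varphi(b)=1$. The map $v\mapsto\varphi(b\hat v)$ is as required. $\square$

The following proof is modelled on that of [Bl2], with differences of variables in place of quotients.

**Theorem 18:** Let $k$ be a prime field. If $D_{\mathbb F}$ holds for every field $\mathbb F\supseteq k$, then $AC$ holds.

**Proof:** The axiom of multiple choice implies $AC$ in $ZF$ ([Je], Theorem 9.1). So, given pairwise disjoint nonempty sets $X_i$ $(i\in I)$, it suffices to select a nonempty finite subset of each.

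Let $M$ be the field of rational functions over $k$ in the variables $\bigcup_iX_i$. Let $\mathbb F$ be the subfield generated by all differences $x-y$, where $x$ and $y$ belong to the same $X_i$. By Observation 17, there is an $\mathbb F$-linear map $\varphi:M\to\mathbb F$ with $\varphi(1)=1$. For $x,y\in X_i$ we have $\varphi(x)-\varphi(y)=x-y$. Hence $e_i=x-\varphi(x)$ does not depend on the choice of $x\in X_i$.

A rational function involves only finitely many variables, so $\partial_i=\sum_{x\in X_i}\partial/\partial x$ is a well-defined derivation of $M$. It annihilates the generators of $\mathbb F$, and therefore all of $\mathbb F$. So $\partial_ie_i=1$, and
$$\{x\in X_i:\partial e_i/\partial x\neq0\}$$
is a nonempty finite subset of $X_i$. $\square$

Ingleton's theorem states that over a spherically complete ultrametric field, a bounded functional on a subspace of an ultrametric normed space extends to the whole space with the same bound.

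**Corollary 19:** Ingleton's theorem is equivalent to $AC$ over $ZF$.

**Proof:** The theorem holds in $ZFC$. Conversely, assume it, and let $w\ne0$ belong to a vector space $M$ over a field $\mathbb F$. The field $\mathbb F((t))$ of formal Laurent series is complete and discretely valued, so it is spherically complete. The space $M((t))$, with the $t$-adic norm, is an ultrametric normed space over it.

Extend the functional $aw\mapsto a$ on $\mathbb F((t))w$ to a functional $\Phi$ on $M((t))$ with $|\Phi(z)|\le\|z\|$. Sending $v\in M$ to the constant term of $\Phi(v)$ gives an $\mathbb F$-linear functional with value $1$ at $w$. So $D_{\mathbb F}$ holds for every $\mathbb F$, and Theorem 18 applies. $\square$
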